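\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{coro}[defi]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[defi]{Remark}
\newcommand{\m}{\mathfrak m}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\dist}{\operatorname{dist}}

\title[From local to embedded local uniformization]{From local uniformization to embedded local uniformization in the presence of defect}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{defect, valued fields, local uniformization, key polynomials}
\subjclass{13A18, 12J20, 14B05, 14E15}

\begin{document}

\begin{abstract}
Over a perfect field of characteristic $p>0$, we prove that local uniformization of zero-dimensional valuations of rank $1$ in dimension at most $n$ implies their embedded local uniformization in dimension at most $n$. The conclusion holds on all quasi-excellent local domains of characteristic $p$ with that residue field, and nothing is assumed about the defect. Over an imperfect field, the same is true if the residue extension is separable or the rational rank is at most $2$. In rational rank $1$ we gain one dimension on regular rings, which gives an unconditional theorem in dimension $4$.
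\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Local uniformization asks for a model which is regular at the center of a given valuation. The embedded form asks in addition that given functions become monomials there. This stronger form is the one that the inductive proofs use. In characteristic zero it goes back to Zariski \cite{Z}. In characteristic $p>0$, local uniformization is known in dimension $3$ \cite{CP}, for Abhyankar valuations \cite{KK,C}, and after a purely inseparable extension \cite{T}. Cutkosky and Mourtada \cite{CM} point to the lack of the embedded form in dimension $4$ as the obstacle to going further.

To monomialize an element of $A[[y]]$, Zariski approximates $y$ by elements of the quotient field of $A$. If there is no best approximation, his procedure may never stop. This is the situation in which limit key polynomials and the defect appear \cite{V}. The theorems of San Saturnino \cite{SS} and of \cite{CM} exclude it by assuming that a certain extension is defectless.

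In this paper we allow the defect, and we show that the embedded form follows from the non-embedded one. Suppose that zero-dimensional valuations of rank $1$ can be uniformized on varieties of dimension at most $n$ over a field $k$. We prove that embedded local uniformization then holds for such valuations on every quasi-excellent local domain of characteristic $p$ and dimension at most $n$ with residue field $k$, provided that the residue extension is separable or the rational rank is at most $2$ (Theorem \ref{main}). The proviso is empty if $k$ is perfect. In rational rank $1$ the conclusion also holds for regular rings of dimension $n+1$.

There are two consequences in dimension $4$. Embedded local uniformization holds unconditionally in excellent regular local rings of dimension $4$, for all valuations of rational rank $1$. And for fourfolds over a perfect field, the two forms of the local uniformization conjecture are equivalent, with no restriction on the valuations. We do not prove local uniformization itself, and our models are not produced by blowing up regular centers only.

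The first section sets up the models that we use and compares a ring with its completion.

The second section contains the tool which replaces defectlessness. Using a theorem of Gabber and Ramero, we show that a limit key polynomial has a partial derivative which is almost a unit, although possibly not the derivative in $y$. We also show that such a polynomial becomes a coordinate once the hypersurface that it defines is uniformized.

This tool fails in one situation, which can occur only in rational rank at least $2$. In the third section we attach to that situation a linear form on the value group, which we call a winding. We prove that all windings then vanish on a common nonzero value.

In the fourth section we monomialize in every regular local ring on which no nonzero winding is nonnegative. In the last section non-embedded uniformization provides such a ring, and the theorems follow.

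\medskip
\noindent\textbf{Notation.} All rings contain $\mathbb F_p$, and local rings other than valuation rings are noetherian. In a regular local ring, \emph{parameters} means a regular system of parameters, and a \emph{monomial} is a unit times a product of powers of them. We write $\Omega_R$ for $\Omega_{R/\mathbb F_p}$.

Valuations of rank $1$ are written as absolute values. We denote by $C$ a complete algebraically closed non-archimedean field. For a subfield $K\subset C$, we write $O_K$ for its valuation ring, $K^{a}$ for its algebraic closure in $C$, and $\dist(\xi,K)=\inf_{c\in K}|\xi-c|$. The largest absolute value of a coefficient of a polynomial or series $q$ is written $\|q\|$.

\section{Points, charts and completion}

\begin{defi}
A \textbf{point} of a local ring $(R,\m)$ is a local homomorphism $x:R\to O_C$ with $x(\m)\neq0$. Its kernel is its \textbf{support}. We write $|f|=|x(f)|$. We denote by $L(x)$ the closure of $\Frac x(R)$ in $C$, and by $k(x)$ the residue field of $L(x)$.

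The point is \textbf{admissible} if $k(x)$ is algebraic over $R/\m$, and either this extension is separable or $L(x)$ has rational rank at most $2$.
\end{defi}

A point with support $H$ extends to $R_H$. It also extends by continuity to $\widehat R$, with the same field $L(x)$ and the same set of absolute values. A valuation of rank $1$ centered on a local domain gives an injective point. Its support in $\widehat R$ is the implicit prime ideal of \cite{HOST}.

\begin{defi}
Let $a_1,\dots,a_s,h\in R$ with $|a_i|\leq|h|\neq0$. The localization of $R[a_1/h,\dots,a_s/h]\subset R[1/h]$ at the ideal $\{|\cdot|<1\}$ is a \textbf{modification} of $R$ with \textbf{denominator} $h$.

A \textbf{chart} is a regular modification, with parameters in which its denominator is a monomial. It is a \textbf{chart for} $f\in R$ if $f$ is also a monomial. We call $(R,x)$ \textbf{uniformizable} if every $f$ with $|f|\neq0$ has a chart.
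\end{defi}

\begin{rem}\label{trans}
Regular local rings are factorial, so a chart for a product is a chart for each factor. If $R'$ is a modification of $R$ with denominator $h$, then a chart of $R'$ for $fh$ is a chart of $R$ for $f$, as one sees by clearing denominators.

Modifications preserve $L(x)$ and admissibility. If $R$ is regular and $x$ is admissible, they also preserve the dimension, by the dimension formula, and they extend the residue field finitely.
\end{rem}

Let $z_i,z_j$ be two parameters of a regular local ring, with $0<|z_j|\leq|z_i|$. Adjoining $z_j/z_i$ gives a chart, which we call an \emph{elementary blow-up}. If $|z_j|<|z_i|$, the parameter $z_j$ is replaced by $z_j/z_i$ and the residue field does not change. If $|z_j|=|z_i|$, we speak of a \emph{tie}. Then $z_j/z_i$ is a unit, and $z_j$ is replaced by $q(z_j/z_i)$, where $q$ lifts the minimal polynomial of the residue of $z_j/z_i$. If that residue is transcendental, $z_j$ is simply dropped. The next lemma is classical \cite{Z}.

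\begin{lem}\label{toric}
Let $M_1,M_2$ be monomials with $0<|M_2|\leq|M_1|$. After finitely many elementary blow-ups, each involving two parameters which divide $M_1M_2$, the monomial $M_1$ divides $M_2$.
\end{lem}

\begin{proof}
Let $\alpha$ be the exponent vector of $M_2/M_1$. While it has entries of both signs, blow up a pair for which $\alpha_i$ is maximal and $\alpha_j$ is minimal. One of these two entries is replaced by $\alpha_i+\alpha_j$, and in a tie the other is replaced by $0$. The new entries lie strictly between $\alpha_j$ and $\alpha_i$. So the pair ($\max\alpha-\min\alpha$, number of extreme entries) decreases lexicographically. At the end $\alpha\geq0$, since $|M_2/M_1|\leq1$.
\end{proof}

\begin{lem}\label{enlarge}
Let $(R,x)$ be uniformizable, with support $H$. Every finite set of elements $e\in R_H$ with $|e|\leq1$ lies in a chart in which those with $|e|\neq0$ are monomials.
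\end{lem}

\begin{proof}
Write $e=a/b$. If $|a|=0$, replace $e$ by $e+1$. Take a chart for the product of all the numerators and denominators, and apply Lemma \ref{toric}.
\end{proof}

A chart for $f$ with denominator $h$ is called \emph{primary} if each parameter dividing $fh$ divides every element of $\m$.

\begin{lem}\label{complete}
Let $f\in R$ with $|f|\neq0$.
\begin{enumerate}
\item Every chart for $f$ is contained in a primary one.
\item Each primary chart for $f$ of one of the rings $R$, $\widehat R$ gives a primary chart for $f$ of the other. The two have the same completion. Up to units, they have the same denominator $h$ and the same parameters dividing $fh$.
\item $(R,x)$ is uniformizable if and only if $(\widehat R,x)$ is.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $z_1,\dots,z_n$ be the parameters of the chart. Some $|z_j|$ is nonzero. If $|z_i|=0$, then $z_i$ does not divide $fh$, and we replace it by $z_i+z_j$. By Lemma \ref{toric} we may then arrange that $z_i$ divides $z_l^N$ for all $i,l$ and some $N$. A new parameter which divides $f$ or the new denominator divides some $z_i$. It therefore divides all of them, and so all elements of $\m$.

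(2) In a primary chart, $fh$ divides every element of $\m^N$ for large $N$. So the chart is the local ring, at the center of $x$, of the blow-up of $J=(h,a_1,\dots,a_s)+\m^N$. Ideals containing a power of $\m$ are the same in $R$ and $\widehat R$, and blowing up commutes with flat base change. We obtain modifications $R'$ of $R$ and $R''$ of $\widehat R$ which have the same quotients by the powers of $\m$. Any element of $J\cap R$ of largest absolute value is a denominator $h$ for both.

The two rings have the same completion, so $R'\to R''$ is faithfully flat and both are regular. The element $fh$ divides $\m^N$ in both, so they have the same quotient by $(fh)^2$. Hence a parameter of $R''$ dividing $fh$ is a unit multiple of an element of $R'$. Divisibility descends by faithful flatness, and (2) follows.

(3) One direction follows from (1) and (2). Suppose that $R$ is uniformizable, and let $f\in\widehat R$ with $|f|\neq0$. Take $\mu\in\m$ of largest absolute value, $N$ with $|\mu|^N<|f|$, and $f_1\in R$ congruent to $f$ modulo $\m^N\widehat R$. There is a primary chart of $R$ for $f_1$ containing $\m/\mu$ and $\mu^N/f_1$. In the corresponding chart of $\widehat R$, the quotient $f/f_1$ is a unit.
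\end{proof}

The following argument is of the kind used in \cite{NS}.

\begin{lem}\label{tube}
Let $H$ be the support of $x$. If $R_H$ is regular and $(R/H,x)$ is uniformizable, then $(R,x)$ is uniformizable.
\end{lem}

\begin{proof}
Let $f\notin H$. Choose parameters $g_1,\dots,g_c\in H$ of $R_H$, and $e\notin H$ with $eH\subset(g_1,\dots,g_c)$. Take a chart of $R/H$ for $ef$, given by fractions $a_i/h$ with $a_i,h\in R$. Multiplying numerators and denominator by $ef$, we may assume that $ef$ divides $h$.

The kernel $I$ of $x$ on $T_0=R[a_1/h,\dots,a_s/h]$ is finitely generated and lies in $H[1/h]$. So $I\subset\sum_jR\,g_j/h^{N-1}$ for large $N$. Let $T$ be the modification obtained by adjoining the elements $G_j=g_j/h^N$ to $T_0$. The kernel of $x$ on $T$ is generated by the $G_j$ and has height $c$, and the quotient by it is the given chart. Thus $T$ is regular. Its parameters are the $G_j$ together with lifts $z$ of the parameters of the quotient, which we take in the localization of $T_0$.

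For some unit $\varepsilon$ and exponent $\alpha$ we have $h-\varepsilon z^\alpha\in IT\subset h\,(G_1,\dots,G_c)$. So $h$ is a monomial, and so is its divisor $f$.
\end{proof}

\section{Key polynomials and derivations}

Let $P=\kappa[[u_1,\dots,u_n]]$, and fix a $p$-basis $B$ of $\kappa$. We call the elements of $B\cup\{u_1,\dots,u_n\}$ \emph{coordinates}. The field $\kappa$ is formally \'etale over $\mathbb F_p(B)$ \cite[\S26]{M}. So for each coordinate $b$ there is a continuous ring homomorphism
\[
\psi_b:P\to P[[T]],\qquad \psi_b(g)=g+D_b(g)T+\cdots,
\]
which sends $b$ to $b(1+T)$ and fixes the other coordinates. Here $D_b=b\,\partial/\partial b$. This derivation preserves $\kappa[u]$ and every power of the maximal ideal $\m$.

The next proposition is a variant of the implicit function theorems of Tougeron and Elkik \cite{E}.

\begin{prop}\label{straight}
Let $x$ be an admissible point of $P$. Let $\varphi\in P$ and $D=D_b$, and let $h\in\m$ be a multiple of $D\varphi$ such that $|\varphi|<|h|^4$. Then $S=P/(\varphi)$ has an admissible point $t$ with the following properties.
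\begin{enumerate}
\item $t(D\varphi)\neq0$. In particular, $S$ is regular at the support of $t$.
\item If $(S,t)$ is uniformizable, then $P$ has a chart with parameters $(u',W)$, where
\[
W=\frac{\varphi}{h^3D\varphi},
\]
in which $h$, the denominator and all $u_i$ with $|u_i|\neq0$ are monomials in $u'$.
\end{enumerate}
\end{prop}

\begin{proof}
Define an endomorphism $\sigma$ of $P[[Y]]$ by $\sigma(Y)=Y$ and $\sigma(g)=\psi_b(g)|_{T=h^2Y}$ for $g\in P$. It induces the identity on the $Y$-adic graded ring, so it is an automorphism. It multiplies each of $h$, $D\varphi$ and $u_i$ by a unit. Since $D\varphi$ divides $h$, we have
\[
\sigma(\varphi)=\varphi+h^2D\varphi\cdot Y+h^4Y^2(\cdots)=\varphi-h^2D\varphi\cdot Z,
\]
where $Z$ is $Y$ times a unit. Thus $P[[Y]]=P[[Z]]$, and $\sigma$ induces an isomorphism
\[
S[[Y]]\simeq\widehat Q,\qquad Q=\bigl(P[Z]/(\varphi-h^2D\varphi\cdot Z)\bigr)_{(\m,Z)}.
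\]

The point $x$ extends to $Q$, with $|Z|=|\varphi|/|h^2D\varphi|<|h|$. Carry it to $S[[Y]]$, and let $t$ be its restriction to $S$. The elements $h$, $D\varphi$ and $u_i$ have the same absolute values at $t$ as at $x$. Since $L(t)\subset L(x)$, the point $t$ is admissible. This proves (1).

Let $f$ be the product of $h$ and of the $u_i$ with $|u_i|\neq0$. Take a primary chart $S'$ of $S$ for $f$. As $|Y|<|h|$, the localization of $S'[Y/h]$ at the center is a chart of $S[Y]_{(\m,Y)}$ for $f$. Its parameters are those of $S'$ together with $Y/h$. It is primary, because $h\in\m$ divides $Y$.

Applying Lemma \ref{complete}(2) twice, we get a chart $Q'$ of $Q$ for $f$ with the same completion. In $Q'$, the element $W=Z/h$ and the parameters dividing $f$ or the denominator form part of a system of parameters. Finally $Q'$ is a domain in which $h\neq0$, and $Q$ modulo its $h$-torsion is the modification of $P$ obtained by adjoining $\varphi/(h^2D\varphi)$. So $Q'$ is a chart of $P$ by Remark \ref{trans}.
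\end{proof}

To apply this to a key polynomial, we need a lower bound for one of its derivatives. It comes from the following result.

\begin{thm}[{\cite[Corollary 6.5.21]{GR}}]\label{GR}
If $O$ is a valuation ring containing $\mathbb F_p$, then $\Omega_O$ is a torsion-free $O$-module.
\end{thm}

\begin{prop}\label{deriv}
Let $x$ be a point of $A=\kappa[[u_1,\dots,u_{n-1}]]$, and put $K=L(x)$. Let $\varphi\in A[y]$ be monic, with irreducible and separable image in $K[y]$. Let $\beta\in C$ be a root of this image, and let $O'$ be the valuation ring of $K(\beta)$. Suppose that $\pi\in K$ satisfies
\[
0<|\pi|<1,\qquad|\pi|\leq|\beta|,\qquad\pi O'\subset O_K[\beta].
\]
Then $|(D_b\varphi)(\beta)|>|\pi|^4$ for some coordinate $b$ of $A[[y]]$.
\end{prop}

\begin{proof}
Suppose not. Map $O_K[y]$ to $O'$ by $y\mapsto\beta$, and put
\[
M=\Omega_{O_K[y]}\otimes O'=(\Omega_{O_K}\otimes O')\oplus O'dy.
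\]
By Theorem \ref{GR}, the module $\Omega_{O_K}$ is flat, so $M$ is torsion-free.

We first show that $d\varphi\in\pi^3M$. A nonzero $a\in O_K$ can be written $a=\pi^Nw$ with $|\pi|<|w|\leq1$. Then
\[
\pi\,da=a\bigl(N\,d\pi+(\pi/w)\,dw\bigr)\in aM.
\]
Also $\pi\,dy\in\beta M$. So $\pi\,db\in bM$ for every coordinate $b$, including those with $x(b)=0$.

Write $\varphi=\varphi_1+\varphi_2$, with $\varphi_1\in\kappa[u,y]$ and the coefficients of $\varphi_2$ in a high power of the maximal ideal of $A$. Then $d\varphi_2\in\pi^4M$, and $|(D_b\varphi_1)(\beta)|\leq|\pi|^4$ for all $b$. Since $d\varphi_1$ is the finite sum $\sum_b(\partial\varphi_1/\partial b)\,db$, we get $\pi\,d\varphi\in\pi^4M$. Hence $d\varphi=\pi^3\omega$ with $\omega\in M$. We have $\omega\neq0$ by separability.

Now put $N=M/O'd\varphi=\Omega_{O_K[\beta]}\otimes O'$, and define
\[
\delta:O'\to N,\qquad\delta(a)=\pi\,d(\pi a)-\pi a\,d\pi.
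\]
Differentiating the relation $(\pi a)(\pi a')=\pi\cdot(\pi aa')$ in $O_K[\beta]$ shows that $\delta$ is a derivation. On $O_K[\beta]$ it equals $\pi^2d$. So multiplication by $\pi^2$ on $N$ factors through the natural map $N\to\Omega_{O'}$.

The image of $\omega$ in $\Omega_{O'}$ is killed by $\pi^3$, so it is zero by Theorem \ref{GR}. Therefore $\pi^2\omega\in O'd\varphi=O'\pi^3\omega$. This is impossible, since $M$ is torsion-free and $|\pi|<1$.
\end{proof}

\section{Windings of a valued field}

In this section $L\subset C$ is a complete subfield, and $k_0$ is a subfield of $O_L$. Let $C\langle U,U^{-1}\rangle$ be the ring of series $\sum_{i\in\mathbb Z}c_iU^i$ with $c_i\to0$ as $|i|\to\infty$. It is complete for the multiplicative norm $\|\cdot\|$.

\begin{defi}
A \textbf{winding} of $L$ is a homomorphism $\ell:L^*\to\mathbb Z$, factoring through $|L^*|$, for which there is a $k_0$-algebra homomorphism $\psi:L\to C\langle U,U^{-1}\rangle$ with
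\[
\|\psi(a)-aU^{\ell(a)}\|<|a|\qquad\text{for all }a\in L^*.
\]
The field $L$ is \textbf{critical} if it contains a complete subfield $K\supset k_0$ of smaller rational rank, and an element $\xi$, such that $\dist(\xi,K)$ is not attained.
\end{defi}

\begin{rem}\label{rankone}
If $\dist(\xi,K)$ is not attained, it is positive, because $K$ is complete. For each $c\in K$ there is a closer $c'\in K$, so $|\xi-c|=|c'-c|$ lies in $|K^*|$. Hence $|K^*|$ is dense in $\mathbb R_{>0}$. In particular, a field of rational rank $1$ is never critical.
\end{rem}

\begin{lem}\label{wind}
Let $K\supset k_0$ be a complete, nontrivially valued subfield of $L$, and let $\xi\in L$. Suppose that $K(\xi)$ is dense in $L$, and that the residue field of $L$ is algebraic over that of $K$. Suppose also that $r=\dist(\xi,K^a)$ is positive and attained. Then $K$ has smaller rational rank than $L$, and $L$ has a nonzero winding which is nonnegative on $K[\xi]\setminus\{0\}$.
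\end{lem}

\begin{proof}
Let $\beta_0\in K^a$ attain the distance. Suppose that $r=|\varpi|$ with $\varpi\in K^a$. The residue of $(\xi-\beta_0)/\varpi$ is algebraic over the residue field of $K$, so it is the residue of an element of $K^a$. This gives a point of $K^a$ closer to $\xi$, which is absurd. Thus $r$ is not in the divisible group $|K^{a*}|$.

Consequently each $\beta\in K^a$ satisfies $|\beta-\beta_0|<r$ or $|\beta-\beta_0|>r$. For a nonzero $q\in K[y]$, let $\ell(q)$ be the number of roots of the first kind. Then $|q(\xi)|\in r^{\ell(q)}|K^{a*}|$. So $\ell$ defines a homomorphism on $|K(\xi)^*|=|L^*|$. It vanishes on $|K^*|$ but not on the minimal polynomial of $\beta_0$. This proves the assertion on ranks.

Put $\psi(q(\xi))=q\bigl(\beta_0+(\xi-\beta_0)U\bigr)$. Looking at each linear factor of $q$, we find
\[
\psi(q(\xi))=q(\xi)\,U^{\ell(q)}(1+\varepsilon),\qquad\|\varepsilon\|<1.
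\]
This is a unit of norm $|q(\xi)|$. So $\psi$ extends to $K(\xi)$, and by continuity to $L$.
\end{proof}

\begin{prop}\label{kernel}
Suppose that $L$ is critical and has finite rational rank. Suppose also that this rank is at most $2$, or that the residue field of $L$ is separable algebraic over $k_0$. Then there is $\mu\in L$ with $0<|\mu|<1$ such that $\ell(\mu)=0$ for every winding $\ell$.
\end{prop}

\begin{proof}
Suppose not. As the rational rank is finite, finitely many windings then embed $|L^*|$ in some $\mathbb Z^s$. So $|L^*|$ is finitely generated. Let $K$ and $\xi$ be as in the definition of a critical field. The group $|K^*|$ is finitely generated and dense, so it has rank at least $2$. Hence $L$ has rational rank at least $3$, and we are in the separable case.

By Hensel's lemma, the separable closure $k_1$ of $k_0$ in $K$ maps onto the residue field of $K$. Choose $t_1,\dots,t_m\in K$ whose absolute values form a basis of $|K^*|$. Since $\dist(\xi,K)$ is not attained, we can define by recursion
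\[
\xi_0=\xi,\qquad\xi_{j+1}=\xi_j-c_jt^{\alpha_j},\qquad c_j\in k_1^*,\quad\alpha_j\in\mathbb Z^m,
\]
with $|\xi_{j+1}|<|\xi_j|=|t^{\alpha_j}|$. The numbers $|t^{\alpha_j}|$ decrease strictly to a limit $\rho\geq\dist(\xi,K)>0$.

Let $\ell$ be a winding, with homomorphism $\psi$. We claim that the integers $\ell_j=\ell(t^{\alpha_j})$ take finitely many values.

If $c\in k_1$, then $\psi(c)$ is a root of the minimal polynomial of $c$ over $k_0$, at distance less than $1$ from $c$. The absolute value is trivial on $k_0^a$, so $\psi(c)=c$. Next, there is $\eta<1$ such that
\[
\|\psi(t^\alpha)-t^\alpha U^{\ell(t^\alpha)}\|\leq\eta\,|t^\alpha|\qquad\text{for all }\alpha\in\mathbb Z^m,
\]
because it is enough to check this for $t_1,\dots,t_m$. Choose $j_0$ with $\eta|t^{\alpha_{j_0}}|<\rho$. As $\psi$ is an isometry, for $j\geq j_0$ we have
\[
\Bigl\|\psi(\xi_{j_0})-\sum_{i=j_0}^{j}c_it^{\alpha_i}U^{\ell_i}\Bigr\|\leq\max(\rho,|\xi_{j+1}|)<|t^{\alpha_j}|.
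\]
The coefficients $c_it^{\alpha_i}$ in the sum have distinct absolute values, all at least $|t^{\alpha_j}|$. So the coefficient of $U^{\ell_j}$ in $\psi(\xi_{j_0})$ has absolute value greater than $\rho$. A fixed series has only finitely many such coefficients, which proves the claim.

The infinitely many distinct elements $|t^{\alpha_j}|$ therefore have only finitely many images in $\mathbb Z^s$. This is a contradiction.
\end{proof}

\section{Monomialization in a regular local ring}

Fix a field $k$ of characteristic $p$. Consider the following statement.

\medskip
\noindent$\mathrm E(k,n)$: \emph{Let $S$ be a complete local ring of dimension at most $n$ whose residue field is finite over $k$. If $x$ is an admissible point of $S$, and $S$ is regular at its support, then $(S,x)$ is uniformizable.}
\medskip

A ring of dimension $0$ has no points, so $\mathrm E(k,0)$ is true.

\begin{thm}\label{mono}
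Assume $\mathrm E(k,n-1)$. Let $R$ be a regular local ring of dimension $n$ whose residue field is finite over $k$. Let $x$ be an admissible point, and let $k_0\subset\widehat R$ be a subfield over which $k(x)$ is separable. Suppose that, relative to $k_0$,
\begin{itemize}
\item[$(*)$] either $L(x)$ is not critical, or no nonzero winding of $L(x)$ is nonnegative on $x(R)\setminus\{0\}$.
\end{itemize}
Then $(R,x)$ is uniformizable.
\end{thm}

\begin{proof}
The case $n=1$ is clear, so let $n\geq2$. The hypotheses depend only on $\widehat R$, and they pass to regular modifications. We prove the following claim by induction on $d$, for all such rings at once.

\medskip
\emph{Let $(u_1,\dots,u_{n-1},y)$ be parameters with $|u_1|\neq0$. Let $f=u^ag$ with $|f|\neq0$, where $g$ has order $d$ in the discrete valuation ring $R/(u)$. Then $f$ has a chart.}
\medskip

This is enough. Indeed, replacing each $u_i$ by $u_i-y^{N_i}$ for suitable large $N_i$ makes a given $f$ nonzero modulo $(u)$ and does not change $|u_1|$.

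The claim is trivial for $d=0$, so let $d\geq1$. Choose a coefficient field $\kappa\supset k_0$ of $\widehat R$ \cite[Theorem 28.3]{M}, and put $A=\kappa[[u]]$. By Weierstrass preparation and Lemma \ref{complete}, we may assume that $R=A[y]_{(u,y)}$ and that $g$ is a distinguished polynomial of degree $d$.

By $\mathrm E(k,n-1)$, the pair $(A,x)$ is uniformizable. Let $H$ be its support, and let $K$ be the closure of $x(A_H)$. Put $\xi=x(y)$ and $r=\dist(\xi,K)<1$. Let $\rho$ be the least distance from $\xi$ to a root of the image of $g$ in $K[y]$. Then $0<\rho<1$.

\medskip
\noindent\emph{Case 1: $r<\rho$, or the distance $r$ is attained.} Here we follow Zariski's argument; see \cite{Z} and \cite[\S6]{CM}.

If $r<\rho$, choose $c\in A_H$ with $0<|\xi-c|<\rho$. Otherwise choose $c\in A_H$ with $|\xi-c|=r$. Put $y_1=y-c$ and $g=\sum g_iy_1^i$. Let $I$ be the set of $i$ for which $|g_iy_1^i|$ is maximal, and let $i_0=\min I$. If $r<\rho$, then $I=\{0\}$.

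Write $g_i=\varepsilon_iM_i$ as follows. If $|g_i|\neq0$, take $M_i=g_i$. Otherwise take for $M_i$ a power of $u_1$ with $|M_i|<|g_{i_0}y_1^{i_0}|$. By Lemma \ref{enlarge}, there is a chart $A'$ of $A$ containing $c$ and the $\varepsilon_i$, in which $u^a$, $u_1$ and the $M_i$ are monomials. Let $z$ be the parameters dividing these monomials or the denominator, and let $w$ be the others.

We may assume that the $|z_j|$ are multiplicatively independent. Indeed, Lemma \ref{toric} applied to the two sides of a relation must meet a tie, and a tie lowers the number of the $z_j$. Let $\kappa'$ be the residue field of $A'$.

The ring $A'[y_1]_{(z,w,y_1)}$ is a regular modification of $R$. By Lemma \ref{toric} we pass to a further one, $R'$, in which $M_{i_0}y_1^{i_0}$ divides every $M_iy_1^i$. Write $g=M_{i_0}y_1^{i_0}g'$. If $I=\{i_0\}$, then $g'$ is a unit and we are done.

Suppose that $I$ has several elements, so that $|y_1|=r$. The Laurent monomials $y_1^iz^\alpha$ of absolute value $1$ form an infinite cyclic group. Let $\tau=y_1^ez^{-\alpha}$ be its generator with $e\geq1$. Exactly one tie has occurred, and the unit adjoined there is $\tau^{\pm1}$. So $R'$ has parameters $(z',w,Y)$ such that $y_1$ and the $z_j$ are monomials in $z'$, and
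\[
R'/(z',w)=\kappa'[\tau]_{(q)},
\]
where $q$ is the minimal polynomial of the residue of $\tau$. In this ring $g'$ becomes $\sum_{i\in I}c_i\tau^{(i-i_0)/e}$ with $c_i\in\kappa'^*$. Its order is at most $d/(e\deg q)$.

If $e=\deg q=1$, there is a unit $\varepsilon$ of $A'$ with $|y_1-\varepsilon z^\alpha|<|y_1|=r$. This contradicts the definition of $r$. So the order is less than $d$. The induction hypothesis, applied in $R'$ to the product of $f$ and the denominator, finishes this case.

\medskip
\noindent\emph{Case 2: $r\geq\rho$, and the distance $r$ is not attained.} By Remark \ref{rankone}, the group $|K^*|$ is dense.

\smallskip
\emph{The key polynomial.} There is $\beta\in K^a$ with $|\xi-\beta|<r$. Otherwise $\dist(\xi,K^a)=r=\rho$ would be attained at a root of $g$. By Lemma \ref{wind}, the field $L(x)$ would then be critical and would have a nonzero winding which is nonnegative on $x(R)\setminus\{0\}$. This contradicts $(*)$.

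Choose such a $\beta$ of least degree $e$ over $K$. Then $e\geq2$. By continuity of roots, we may assume that its minimal polynomial is separable and has coefficients in $x(A_H)$. Fix $\lambda\in(0,1)$ with $|\xi-\beta|\leq\lambda r$. Then fix $\theta\in(r,1)$ with
\[
\theta^{4(d+6)e}>\lambda.
\]
Choose $c,\varpi\in A_H$ with $r<|\xi-c|<|\varpi|<r/\theta$, and put
\[
y_1=\frac{y-c}{\varpi},\qquad\xi_1=\frac{\xi-c}{\varpi},\qquad\beta_1=\frac{\beta-c}{\varpi}.
\]
Then $\theta<|\xi_1|=|\beta_1|<1$ and $|\xi_1-\beta_1|\leq\lambda$. Let $\varphi\in A_H[y_1]$ be a monic lift of the minimal polynomial of $\beta_1$. We have $\|\varphi\|=1$, and hence $|\varphi|\leq\lambda$.

Let $q\in K[y_1]$ be nonzero of degree less than $e$. By minimality of $e$, each root $\alpha$ of $q$ satisfies $|\xi_1-\alpha|\geq r/|\varpi|>\theta$. Thus $|\beta_1-\alpha|=|\xi_1-\alpha|\geq\theta\max(1,|\alpha|)$, and
\begin{equation}\label{low}
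|q(\xi_1)|=|q(\beta_1)|\geq\theta^{e-1}\|q\|.
\end{equation}
Choose $\pi\in K$ with $\theta^e<|\pi|\leq\theta^{e-1}$. Then $|\pi|\leq|\beta_1|$. By \eqref{low}, multiplication by $\pi$ sends the valuation ring of $K(\beta_1)$ into $O_K[\beta_1]$.

\smallskip
\emph{Preparation of the base.} Expand $g$ in $A_H[y_1]$ as
\[
g=\sum_{0\leq j\leq d/e}g_j\varphi^j,\qquad\deg g_j<e,\quad\|g_j\|\leq1.
\]
Let $J$ be the set of $j$ with $\|g_j\|\neq0$. Write $g_j=b_jg'_j$ as follows. If $j\in J$, let $b_j$ be a coefficient of $g_j$ of largest absolute value; then $|g_j'|\geq\theta^{e-1}$ by \eqref{low}. If $j\notin J$, let $b_j$ be a power of $u_1$ with $|b_j|<\lambda^{d+1}\min_{i\in J}|b_i|$.

By Lemma \ref{enlarge}, there is a chart $A'$ of $A$ containing $c$ and the coefficients of $\varphi$ and of the $g_j'$, in which $u^a$, $\varpi$ and the $b_j$ are monomials. The localization $T$ of $A'[y_1]$ at the center is a modification of $R$ whose denominator is a monomial of $A'$. Put $P=\widehat T=\widehat{A'}[[y_1]]$.

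By Proposition \ref{deriv}, some $D=D_b$ satisfies $|(D\varphi)(\beta_1)|>\theta^{4e}$. Since $|\xi_1-\beta_1|\leq\lambda<\theta^{4e}$, we also have $|D\varphi|>\theta^{4e}$ at the point $x$. Put
\[
h=y_1\cdot D\varphi\cdot\prod_{j\in J}g_j'.
\]
Then $|h|\geq\theta^{(d+6)e}$, and so $|\varphi|\leq\lambda<|h|^4$.

\smallskip
\emph{The order drops.} By Proposition \ref{straight} and $\mathrm E(k,n-1)$, the ring $P$ has a chart with parameters $(u',W)$ in which $\varphi=h^3D\varphi\cdot W$. Moreover $h$, $u^a$, the $b_j$ and all the denominators are monomials in $u'$. Thus
\[
g=\sum_{0\leq j\leq d/e}\varepsilon_jM_jW^j,
\]
where the $M_j$ are monomials in $u'$. Explicitly, $M_j=b_jg_j'(h^3D\varphi)^j$ and $\varepsilon_j=1$ for $j\in J$, while $M_j=b_j(h^3D\varphi)^j$ and $\varepsilon_j=g'_j$ for $j\notin J$.

For $j\in J$ we have $|M_j|\geq|b_j||h|^{4j+1}\geq\lambda^{d+1}|b_j|$. So the largest $|M_j|$ is attained only at indices in $J$. Let $j_0$ be the least index at which it is attained. By elementary blow-ups which do not involve $W$, we make $M_{j_0}$ divide every $M_j$. Then $g=M_{j_0}g'$, where $g'$ has order $j_0\leq d/e<d$ modulo the parameters other than $W$.

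By the induction hypothesis, the product of $f$ and all the denominators has a chart. By Remark \ref{trans}, the product of $f$ and the denominator of $T$ has a chart over $P$. It then has one over $T$, by Lemma \ref{complete}. Hence $f$ has a chart over $R$.
\end{proof}

\section{Embedded local uniformization of quasi-excellent local domains}

Our hypothesis is the non-embedded statement for varieties.

\medskip
\noindent$\mathrm{LU}(k,n)$: \emph{Let $F$ be a function field of transcendence degree at most $n$ over $k$. Let $V\supset k$ be a valuation ring of $F$ of rank $1$ whose residue field is algebraic over $k$. Then every finite subset of $V$ lies in a regular local ring which is essentially of finite type over $k$, has quotient field $F$, and is dominated by $V$.}
\medskip

Cossart and Piltant \cite[Theorem 1.1]{CP} prove that every reduced separated quasi-excellent scheme of dimension at most $3$ has a proper birational regular model. So $\mathrm{LU}(k,3)$ holds for every $k$.

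\begin{prop}\label{LUE}
$\mathrm{LU}(k,n)$ implies $\mathrm E(k,n)$.
\end{prop}

\begin{proof}
By induction we may assume $\mathrm E(k,n-1)$.

\smallskip
\emph{Step 1: algebraic rings.} Let $S$ be a local ring of dimension at most $n$, essentially of finite type over $k$, with residue field finite over $k$. Let $x$ be an admissible point at whose support $S$ is regular. We show that $(S,x)$ is uniformizable.

By Lemma \ref{tube} we may assume that $x$ is injective. Put $F=\Frac S$. If $k(x)$ is separable over the residue field of $S$, let $k_0$ be a coefficient field of $\widehat S$. Otherwise let $k_0=\mathbb F_p$. By Theorem \ref{mono} and Remark \ref{trans}, it is enough to find a regular modification $R$ of $S$ which satisfies $(*)$. If $L(x)$ is not critical, any one given by $\mathrm{LU}(k,n)$ will do.

Suppose that $L(x)$ is critical. Take $\mu$ as in Proposition \ref{kernel}; we may choose it in $F$. Take $t_1,\dots,t_m\in F$ with $0<|t_i|<1$ whose absolute values generate $|F^*|\otimes\mathbb Q$. Choose $N$ with $|\mu|^N\leq|t_i|$ for all $i$. By $\mathrm{LU}(k,n)$, there is a regular modification $R$ of $S$ containing all the elements
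\[
t_i\quad\text{and}\quad\mu^N/t_i.
\]
Let $\ell$ be a winding which is nonnegative on $R\setminus\{0\}$. Since $\ell(\mu)=0$, we get $\ell(t_i)\geq0$ and $-\ell(t_i)\geq0$ for all $i$. So $\ell=0$, and $(*)$ holds.

\smallskip
\emph{Step 2: complete rings.} Let $(S,x)$ be as in $\mathrm E(k,n)$. By Lemma \ref{tube} we may assume that $x$ is injective, so that $S$ is a domain. By the Cohen--Gabber theorem \cite[VI, Th\'eor\`eme 2.1.1]{ILO}, the ring $S$ is finite and generically separable over a subring $A=\kappa[[u_1,\dots,u_m]]$, where $\kappa$ is a coefficient field and $m=\dim S$.

Choose a nonzero primitive element in the maximal ideal of $S$, and let $g\in A[y]$ be its minimal polynomial. Put $P=A[[y]]$ and $S_0=P/(g)$. Then $S$ is finite and birational over $S_0$. Charts are normal, so every chart of $S_0$ contains $S$. It is therefore enough to treat $S_0$.

Regard $x$ as a point of $P$, and let $D=D_y$. The numbers $|u_i|$, $|y|$ and $|Dg|$ are nonzero. Let $f\in P$ with $|f|\neq0$. Choose $N$ such that every element of $\m_P^N$ has absolute value less than $|u_1fDg|^5$. Choose $\varphi\in\kappa[u,y]$ with $g-\varphi\in\m_P^N$, and put $h=u_1fD\varphi$. Then $|D\varphi|=|Dg|$ and $|\varphi|<|h|^5$.

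Let $t$ be the point of $P/(\varphi)$ given by Proposition \ref{straight}. This ring is the completion of $\kappa[u,y]_{(u,y)}/(\varphi)$. The latter has dimension $m$, and it is regular at the support of $t$ because $t(D\varphi)\neq0$. By Step 1 and Lemma \ref{complete}(3), the pair $(P/(\varphi),t)$ is uniformizable.

So $P$ has a chart $P'$ with parameters $(u',W)$ as in Proposition \ref{straight}. By Lemma \ref{toric} we may assume that $h^5$ divides every monomial of degree $N$ in $(u,y)$. Then
\[
g=h^3D\varphi\cdot W_1,\qquad W_1\equiv W\pmod{hP'}.
\]
Thus $(u',W_1)$ is also a system of parameters, and $x(W_1)=0$. The ring $P'/(W_1)$ is regular. After inverting $h$ and the denominator it becomes a localization of $S_0$, so it is a modification of $S_0$. It is a chart for $f$.
\end{proof}

\begin{defi}
A valuation $\nu$ centered on a local domain $R$ admits \textbf{embedded local uniformization} if the following holds. For all nonzero $f_1,\dots,f_s\in R$ with $\nu(f_1)\leq\dots\leq\nu(f_s)$, there is a regular local ring $R'\supset R$, birational and essentially of finite type over $R$ and dominated by $\nu$, in which the $f_j$ are monomials and $f_1\mid f_2\mid\dots\mid f_s$.
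\end{defi}

\begin{thm}\label{main}
Let $k$ be a field of characteristic $p$, and assume $\mathrm{LU}(k,n)$. Let $R$ be a local domain of characteristic $p$ with residue field $k$. Let $\nu$ be a valuation of $\Frac R$ of rank $1$, centered on $R$, whose residue field $k_\nu$ is algebraic over $k$. Then $\nu$ admits embedded local uniformization in each of the following cases:
\begin{enumerate}
\item $R$ is quasi-excellent of dimension at most $n$, and $k_\nu$ is separable over $k$;
\item $R$ is quasi-excellent of dimension at most $n$, and $\nu$ has rational rank at most $2$;
\item $R$ is regular of dimension at most $n+1$, and $\nu$ has rational rank $1$.
\end{enumerate}
\end{thm}

\begin{proof}
In each case $\nu$ defines an admissible point $x$, and $\mathrm E(k,n)$ holds by Proposition \ref{LUE}. By Lemma \ref{enlarge}, it is enough to show that $(R,x)$ is uniformizable.

In cases (1) and (2), the support of $x$ in $\widehat R$ lies in the generic formal fiber of $R$, which is regular. So $(\widehat R,x)$ is uniformizable, and Lemma \ref{complete}(3) applies. In case (3), the field $L(x)$ is not critical, by Remark \ref{rankone}. So Theorem \ref{mono} applies with $k_0=\mathbb F_p$.
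\end{proof}

\begin{coro}
Let $R$ be an excellent regular local ring of dimension $4$ and characteristic $p$. Every valuation of rational rank $1$ centered on $R$ admits embedded local uniformization.
\end{coro}

\begin{proof}
If the residue extension is algebraic, apply Theorem \ref{main}(3) with $n=3$. Otherwise adjoin lifts of a transcendence basis of the residue extension. This gives an excellent modification of dimension at most $3$, to which Theorem \ref{main}(2) applies with $n=3$.
\end{proof}

\begin{coro}
Let $k$ be a perfect field of characteristic $p$. Then $\mathrm{LU}(k,4)$ holds if and only if every valuation, of any rank, centered on a local ring of a $k$-variety of dimension at most $4$ admits embedded local uniformization.
\end{coro}

\begin{proof}
The second statement implies the first: apply it to the numerators and denominators of the given elements. Conversely, assume $\mathrm{LU}(k,4)$. For a class of local rings closed under quotients, localizations and finitely generated birational extensions, embedded local uniformization reduces to rank $1$ \cite[Theorem 1.3]{NS}. So let $\nu$ have rank $1$.

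Suppose that $k_\nu$ is algebraic over $k$. The residue field $k'$ of the center is finite over $k$, so it is perfect and satisfies $\mathrm{LU}(k',4)$. Theorem \ref{main}(1) applies.

Otherwise, after a modification, the local ring has dimension at most $3$ and $k_\nu$ is algebraic over its residue field $k'$. If the rational rank is at most $2$, apply Theorem \ref{main}(2) with $n=3$. If it is $3$, then $\nu$ is an Abhyankar valuation, so $k_\nu$ is finite over $k'$. After one more modification $k_\nu=k'$, and Theorem \ref{main}(1) applies with $n=3$.
\end{proof}

\begin{rem}
In higher dimension our argument falls short of an equivalence for all valuations. It leaves out valuations of rank $1$ and rational rank at least $3$ whose residue extension stays inseparable on every model where it is algebraic. The restriction comes only from Proposition \ref{kernel}, whose proof needs a copy of the residue field that is fixed by every winding.
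\end{rem}

\end{document}
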